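\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathcal D}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{On the uniqueness of distributional solutions for NLS in $H^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $H^s$ solutions of $i\partial_tu+\Delta u+c|u|^\alpha u=0$ in $\R^n$ when the $H^s$ norm does not control the nonlinearity. In dimensions one and two we prove, up to and including the critical power, that integrability of $|u|^{\alpha+1}$ in space-time is enough for uniqueness. Thus the cubic equation in the plane has at most one solution in $C_tL^2_x\cap L^3_{t,x}$, and the quintic equation on the line at most one in $C_tL^2_x\cap L^5_{t,x}$. Subcritical powers are treated in higher dimensions as well. Local integrability is not enough: for $n=2,3$ and $1<\alpha\le4/n$, every $L^2$ datum has infinitely many distributional solutions in $C_tL^2_x$. The uniqueness proof rests on an endpoint Gagliardo--Nirenberg inequality involving the $L^1$ norm of $(i\partial_t+\Delta)u$.
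\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem
\begin{equation}\label{NLS}\tag{NLS}
\left\{\begin{array}{l}
i\partial_tu+\Delta u+c|u|^\alpha u=0,\qquad t\in[0,T],\ x\in\R^n,\\
u(0)=\varphi\in H^s(\R^n),
\end{array}\right.
\end{equation}
where $c\in\C\setminus\{0\}$, $0\le s<\frac n2$ and $0<\alpha\le\frac4{n-2s}$. By a \emph{solution} we mean a function $u\in L^\infty(0,T;H^s)$ such that $|u|^{\alpha+1}\in L^1((0,T)\times B)$ for every ball $B$ and the equation holds in the sense of distributions. We always take the weakly continuous representative.

The local theory of Tsutsumi \cite{Ts}, Cazenave and Weissler \cite{CW} and Kato \cite{Ka} gives uniqueness in an auxiliary Strichartz space. Kato \cite{Ka} showed that this space can be dropped, so that uniqueness is unconditional, in each of the following cases:
\begin{enumerate}
\item $n=1$ and $\alpha<\frac{1+2s}{1-2s}$;
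\item $n\ge2$ and $\alpha<\min\{\frac4{n-2s},\frac{2+2s}{n-2s}\}$.
\end{enumerate}
Furioli and Terraneo \cite{FT} enlarged this range by means of Besov spaces of negative order, and Rogers \cite{Ro} by means of non-admissible Strichartz estimates. Critical powers were treated by Cazenave \cite{Ca} and by Win and Tsutsumi \cite{WT}, and Tao \cite{Ta} treated radial $L^2$ solutions for $n\ge5$.

Han and Fang \cite{HF} unified and extended the results for $0<s<1$. In particular they reached $\alpha=\frac{n+2s}{n-2s}$ for $n=2$, $0<s<1$ and for $n=3$, $\frac14<s<\frac12$. Recently Luo and Zheng \cite{LZ} settled the case $n=3$, $s=\frac12$, $\alpha=2$. Chen, Holmer and Shen \cite{CHS} removed continuity in time for the defocusing energy-critical equations in dimensions three and four.

All these results lie in the range $\alpha\le\frac{n+2s}{n-2s}$, where the Sobolev embedding gives a meaning to the nonlinearity. The remaining range $\frac{n+2s}{n-2s}<\alpha\le\frac4{n-2s}$ is nonempty in three cases:
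\begin{description}
\item[Case a] $n=1$, $0\le s<\frac12$, which includes the quintic equation in $L^2(\R)$;
\item[Case b] $n=2$, $0\le s<1$, which includes the cubic equation in $L^2(\R^2)$;
\item[Case c] $n=3$, $0\le s<\frac12$.
\end{description}
Here some integrability of $|u|^{\alpha+1}$ is needed just to write the equation, and Kato's question becomes whether anything more is needed for uniqueness. We show that the answer depends on whether the integrability is global or local in space. We begin with subcritical powers.

\begin{thm}\label{sub}
Let $n\ge2$, $0\le s<\frac n2$ and $0<\alpha<\frac4{n-2s}$. If $\alpha\le1$, then \eqref{NLS} has at most one solution. If $\alpha>1$, it has at most one solution in $L^{\alpha+1}((0,T)\times\R^n)$.
\end{thm}

Our main result includes the critical power.

\begin{thm}\label{cri}
Let $n=1,2$, $0\le s<\frac n2$ and $1\le\alpha\le\frac4{n-2s}$. Then \eqref{NLS} has at most one solution in
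\[
C([0,T];H^s)\cap L^{\alpha+1}((0,T)\times\R^n).
\]
If $s=0$, $\alpha=\frac4n$ and $c<0$, then $C([0,T];L^2)$ can be replaced by $L^\infty(0,T;L^2)$. In particular, every solution in this larger class conserves mass.
\end{thm}

The theorem follows from a linear inequality, in which $\dot H^0=L^2$.

\begin{thm}\label{GN}
Let $n=1,2$, $0\le s<\frac n2$, $p=1+\frac4{n-2s}$ and $J=[t_0,t_1]$. If $u\in L^\infty(J;H^s)$, $(i\partial_t+\Delta)u\in L^1(J\times\R^n)$ and $u(t_0)=0$, then
\begin{equation}\label{eGN}
\|u\|_{L^p(J\times\R^n)}^p\le C_{n,s}\|u\|_{L^\infty(J;\dot H^s)}^{p-1}\Big(\|(i\partial_t+\Delta)u\|_{L^1(J\times\R^n)}+|J|^{\frac n4}\|u(t_1)\|_{L^2}\Big).
\end{equation}
\end{thm}

Global integrability cannot be omitted from Theorems \ref{sub} and \ref{cri}.

\begin{thm}\label{non}
Let $n=2,3$, $s=0$ and $1<\alpha\le\frac4n$. Given $v\in C([0,T];L^2)$ and $\eps>0$, there is a solution $u\in C([0,T];L^2)$ with
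\[
u(0)=v(0),\qquad\|u-v\|_{L^\infty(0,T;L^2)}<\eps.
\]
If $n=\alpha=2$ and $v(0)=0$, one can take $u\in C^\infty([0,T]\times\R^2)$.
\end{thm}

\begin{rem}
For $n=2,3$ and $\alpha\le\frac4n$, it follows that solutions in $C([0,T];L^2)$ are unique \emph{if and only if} $\alpha\le1$. So at $s=0$ the exponent $\frac{n+2s}{n-2s}$ is a true threshold for uniqueness. For $\alpha\le\frac{n+2s}{n-2s}$ the integrability assumption in Theorem \ref{sub} is automatic. That theorem therefore also covers, in $H^s$, the subcritical cases listed as open in \cite{HF}.
\end{rem}

\begin{rem}
The following questions are not answered here:
\begin{description}
\item[Case a] the analogue of Theorem \ref{cri} for $n=3$, $0\le s<\frac12$, $\alpha=\frac4{3-2s}$;
\item[Case b] the exact range in which local integrability suffices, when $n=1$ or $s>0$;
\item[Case c] the critical cases with $n\ge4$ left open in \cite{HF}.
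\end{description}
\end{rem}

Let us describe the method. No Strichartz estimate recovers the $L^2$ norm from a forcing term in $L^1_{t,x}$. But $f(t)=e^{-it\Delta}u(t)$ is already known to be a bounded curve in $L^2$, and the dispersive estimate shows that its consecutive increments are almost orthogonal. This is a form of the double Duhamel argument of \cite{CKSTT}. It is also related to the improved estimates of Goldberg \cite{Go} and Goldberg and Stolyarov \cite{GS} for functions whose Fourier transform vanishes on a curved surface.

This observation is enough for Theorem \ref{sub}. At the critical power it loses a logarithm. We remove the loss by using $\int^t\|(i\partial_t+\Delta)u\|_{L^1}$ as a new time variable and applying Bessel's inequality in that variable (Lemma \ref{pack}). The resulting inequality \eqref{eGN} resembles the refined $L^1$ Sobolev inequality of \cite{CDPX}.

Theorem \ref{non} is proved by moving a forcing term to spatial infinity. Cancelling an error by the interaction of high frequencies goes back, for NLS, to Christ \cite{Ch}. We use the resonant creation of the zero mode, as in Carles, Dumas and Sparber \cite{CDS}. The waves are made small in $L^2$ by concentration, as in intermittent convex integration \cite{BV,MS}.

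\emph{\textbf{Notation:}} We write $L=i\partial_t+\Delta$, $S(t)=e^{it\Delta}$, $F(z)=c|z|^\alpha z$ and
\[
\theta(r)=\frac n2\Big|\frac12-\frac1r\Big|.
\]
The norm of $L^r(\R^n)$ is $\|\cdot\|_r$, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and scalar product of $L^2$. The $P_N$, $N\in2^{\mathbb Z}$, are smooth Littlewood--Paley projections. For an interval $I$, we denote by $\avg_I$ the mean over $I$ and by $kI$ the concentric interval of length $k|I|$. If $I$ arises by bisection, $\hat I$ is its parent.

Section 2 contains the lemmas on the curve $f$. Theorem \ref{sub} is proved in Section 3, Theorems \ref{cri} and \ref{GN} in Section 4, and Theorem \ref{non} in Section 5.

\section{Preliminaries}

We use the dispersive estimate
\begin{equation}\label{disp}
\|S(t)\phi\|_r\le|t|^{-2\theta(r)}\|\phi\|_{r'},\qquad2\le r\le\infty,
\end{equation}
and the Strichartz estimate combined with the Sobolev embedding:
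\begin{equation}\label{str}
\|S(t)\phi\|_{L^q(\R;L^r)}\lesssim\|\phi\|_{\dot H^\sigma},\qquad2<q\le\infty,\quad2\le r<\infty,\quad\sigma=2\theta(r)-\tfrac2q\ge0.
\end{equation}
If $\sigma=0$, the pair $(q,r)$ is called admissible. The Duhamel operator then maps $L^1L^2+L^{q'}L^{r'}$ to $C_tL^2\cap L^qL^r$. See \cite{Ca}.

Throughout this section $u\in L^\infty(0,1;L^2)$ and $Lu\in L^1(0,1;L^\rho)$, where $1\le\rho\le2$ and $\theta:=\theta(\rho)<1$. Let $\mu$ be a finite absolutely continuous measure on $[0,1]$ with $d\mu\ge\|Lu(t)\|_\rho\,dt$, and let $M=\mu([0,1])$. Put $f(t)=S(-t)u(t)$, extended by $f(0)$ for $t<0$ and by $f(1)$ for $t>1$. For an interval $E$, let
\[
\mathcal W_E(t)=\int_E|t-\tau|^{-\theta}\,d\mu(\tau).
\]
By Fubini's theorem, for every interval $J$,
\begin{equation}\label{avW}
\avg_J\mathcal W_E\le\frac{2^\theta}{1-\theta}\,\mu(E)|J|^{-\theta}.
\end{equation}

\begin{lem}[Almost orthogonality]\label{ortho}
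If $t_-\le t\le t_+$ belong to $E$, then
\[
\big|\big(f(t)-f(t_-),f(t_+)-f(t)\big)\big|\le\mathcal W_E(t)^2.
\]
\end{lem}

\begin{proof}
After mollifying in $x$, we may assume that $f'=-iS(-t)Lu\in L^1(0,1;L^2)$. By \eqref{disp}, the left side is at most
\[
\int_{t_-}^t\int_t^{t_+}(\tau'-\tau)^{-2\theta}\,d\mu(\tau')\,d\mu(\tau).
\]
It remains to note that $(\tau'-\tau)^2\ge(\tau'-t)(t-\tau)$.
\end{proof}

For $k\ge0$, let $\D_k$ be the set of dyadic intervals of length $2^{-k}$ contained in $[-1,2]$, and let $\D=\bigcup_k\D_k$. Define
\[
f_I=\avg_If,\qquad a_I=\avg_{t\in3I}\avg_{t'\in3I}\|f(t)-f(t')\|.
\]

\begin{lem}\label{step}
There is an absolute constant $C_0$ such that, for $m\ge1$ and $I\in\D_k$,
\begin{equation}\label{estep}
\Big(\sum_{I'\in\D_{k+m},\,I'\subset I}a_{I'}^2\Big)^{1/2}\le C_0a_I+C_m\,\mu(3I)|I|^{-\theta},
\end{equation}
where $C_m$ depends only on $m$ and $\theta$. Moreover,
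\begin{equation}\label{top}
a_I+\|f_I-f(0)\|\lesssim\|f(1)-f(0)\|+M,\qquad I\in\D_0.
\end{equation}
\end{lem}

\begin{proof}
Let $t_0\le\dots\le t_l$ lie in $E$. Inserting the intermediate points one at a time and using Lemma \ref{ortho}, we get
\begin{equation}\label{pyth}
\Big(\sum_{j=1}^l\|f(t_j)-f(t_{j-1})\|^2\Big)^{1/2}\le\|f(t_l)-f(t_0)\|+\sqrt2\sum_{0<j<l}\mathcal W_E(t_j).
\end{equation}
With the points $0,t,1$ and \eqref{avW}, this gives \eqref{top}.

For \eqref{estep}, divide the $I'$ into three classes, in each of which the intervals $3I'\subset2I$ do not overlap. For one class, choose independently and uniformly two points in each $3I'$ and one point in each component of $3I\setminus2I$. Apply \eqref{pyth} to these points with $E=3I$, and take expectations. By Minkowski's inequality the left side controls $(\sum a_{I'}^2)^{1/2}$, the sum being over the class. The first term on the right gives at most $36a_I$, and the others are bounded by \eqref{avW}.
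\end{proof}

Put $\phi_{[0,1]}=f_{[0,1]}$, and $\phi_I=f_I-f_{\hat I}$ for the other dyadic intervals $I\subset[0,1]$. Then $\|\phi_I\|\le18a_{\hat I}$ for the latter. By Lebesgue's differentiation theorem, for almost every $t\in[0,1]$ we have in $L^2$
\[
u(t)=\sum_{k\ge0}U_k(t),\qquad U_k(t)=\sum_{I\in\D_k,\,I\subset[0,1]}1_I(t)S(t)\phi_I.
\]
If $q,r,\sigma$ are as in \eqref{str} and $1\le\gamma\le q$, $\gamma<\infty$, H\"older's inequality in time gives
\begin{equation}\label{Uk}
\|U_k\|_{L^\gamma L^r}^\gamma\lesssim2^{-k(1-\gamma/q)}\sum_{I\in\D_k,\,I\subset[0,1]}\|\phi_I\|_{\dot H^\sigma}^\gamma.
\end{equation}

\begin{lem}\label{gain}
If $2\le r<\infty$ and $\theta(r)<\min\{\frac12,1-\theta\}$, then $u\in L^1(0,1;L^r)$.
\end{lem}

\begin{proof}
Let $E_k=\sum_{I\in\D_k}a_I|I|$. By \eqref{estep} and the Cauchy--Schwarz inequality,
\[
E_{k+m}\le C_02^{-m/2}E_k+3C_mM2^{-k(1-\theta)}.
\]
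Fix $\beta$ with $\theta(r)<\beta<\min\{\frac12,1-\theta\}$. Taking $m$ large, we obtain $E_k=O(2^{-\beta k})$. Now sum \eqref{Uk} with $\gamma=1$ and $\sigma=0$.
\end{proof}

The next lemma is the main step towards the critical results.

\begin{lem}\label{pack}
Assume $0<\theta\le\frac12$ and $M>0$, and let $d\nu=d\mu+M\,dt$ on $\R$. Then, with a constant depending only on $\theta$,
\begin{equation}\label{epack}
\sum_{I\in\D}a_I^3|I|^\theta\lesssim\sum_{I\in\D_0}a_I^3+\int_{-20}^{20}\|f\|^2\,d\nu.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: reduction to heavy intervals.} Fix $m$ with $(2C_0)^32^{-m\theta}\le\frac12$. Call $I$ \emph{heavy} if $0<C_0a_I|I|^\theta\le C_m\nu(3I)$. Consider the sum of $a_{I'}^3|I'|^\theta$ over the descendants $I'$ of $I$ that lie $m$ generations below. It is always $\lesssim a_I^3|I|^\theta$, because $a_{I'}\le4^ma_I$. If $I$ is not heavy, it is at most $\frac12a_I^3|I|^\theta$ by \eqref{estep}. We sum over finitely many generations, absorb, and pass to the limit:
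\begin{equation}\label{heavy}
\sum_{I\in\D}a_I^3|I|^\theta\lesssim\sum_{I\in\D_0}a_I^3+\sum_{I\text{ heavy}}a_I^3|I|^\theta.
\end{equation}

\emph{Step 2: change of time.} The map $y(t)=\int_0^td\nu$ is an increasing homeomorphism of $\R$. Define $g$ by $g(y(t))=f(t)$. For a dyadic interval $Y$ of the $y$-axis, let $Y^\pm$ be its two neighbours of the same length, and put
\[
g_Y=\avg_Yg,\qquad b(Y)=\operatorname{diam}\{g_{Y^-},g_Y,g_{Y^+},g_{\hat Y}\}.
\]

Fix a heavy $I$, and set $\lambda(J)=\delta a_I|J|^\theta$ for intervals $J$. The constant $\delta\le\frac1{108}$ is chosen, independently of $I$, so that $\lambda(3I)<\nu(3I)$. Bisect $3I$ repeatedly, stopping at the first intervals $J$ with $\nu(J)\le\lambda(J)$. Since $\theta<1$, the stopping intervals cover almost all of $3I$.

Let $t$ belong to a stopping interval $J$, and let $Y\ni y(t)$ be dyadic with $\lambda(J)\le|Y|<2\lambda(J)$. Let $E$ be the preimage of the $4\lambda(J)$-neighbourhood of $y(J)$. Then $3Y\subset y(E)$ and $\nu(E)\le9\lambda(J)$. Averaging Lemma \ref{ortho} over $y(t_\pm)\in Y^\pm$ gives
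\[
\big|\big(f(t)-g_{Y^-},f(t)-g_{Y^+}\big)\big|\le\mathcal W_E(t)^2.
\]
Hence $\|f(t)-g_{Y^-}\|\le\mathcal W_E(t)+b(Y)$. Also $\avg_J\mathcal W_E\le27\delta a_I$ by \eqref{avW}.

Now pass from $Y$ through its ancestors, until the length lies in $[\nu(3I),2\nu(3I))$. The final intervals belonging to two points of $3I$ are equal or adjacent. Therefore
\begin{equation}\label{chain}
a_I\le54\delta a_I+C\sum_Y\pi_I(Y)b(Y).
\end{equation}
Here $\pi_I(Y)$ is the proportion of points $t\in3I$ such that $y(t)\in Y$ and the stopping interval $J\ni t$ satisfies $\lambda(J)\le|Y|<2\nu(3I)$. The first term on the right of \eqref{chain} can be absorbed.

\emph{Step 3: the size of the weights.} Let $z=z(I,Y)=\lambda(3I)/|Y|$. We claim that
\begin{equation}\label{pi}
\pi_I(Y)\le\min\{1,25z^{-2}\}.
\end{equation}
Consider the stopping intervals $J$ which contribute to $\pi_I(Y)$, and take the maximal ones among their parents $\hat J$. Their images do not overlap and all meet $Y$, so all but at most two are contained in $Y$. For those we use $\lambda(\hat J)<\nu(\hat J)$. For the other two we use $\lambda(\hat J)\le2\lambda(J)\le2|Y|$. Thus $\sum\lambda(\hat J)\le5|Y|$. By subadditivity of $t^\theta$, we get $\pi_I(Y)^\theta\lambda(3I)\le5|Y|$. This proves \eqref{pi}, since $\theta\le\frac12$.

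Put $\omega(z)=\min\{z,z^{-1}\}^{1/4}$. The weights $\pi_I(Y)$ with a given value of $|Y|$ have sum at most one, so $\sum_Y\pi_I(Y)\omega(z)\lesssim1$. For a small constant $\delta'$, the terms of \eqref{chain} with $b(Y)\le\delta'\omega(z)a_I$ can therefore be absorbed as well. Call $(I,Y)$ \emph{linked} if $\pi_I(Y)>0$ and $b(Y)>\delta'\omega(z)a_I$. We multiply what remains of \eqref{chain} by $a_I\lambda(3I)=a_Iz|Y|$ and use \eqref{pi}:
\begin{equation}\label{link}
a_I^3|I|^\theta\lesssim\sum_{Y:\,(I,Y)\text{ linked}}\omega(z)^4\,a_I\,b(Y)|Y|.
\end{equation}

\emph{Step 4: summation over $I$.} Fix $Y$. If $(I,Y)$ is linked, then $y(3I)$ meets $Y$ and is longer than $|Y|/2$. So it covers at least one sixth of $3Y$. Hence each $\D_k$ contains at most $18$ such $I$.

Fix also $l\in\mathbb Z$, and consider the linked $I$ with $2^l\le z<2^{l+1}$. For $I\in\D_k$ we have $a_I\sim2^l|Y|2^{k\theta}$, and also $a_I\lesssim b(Y)/\omega(2^l)$. Summing a geometric series, we see that these $a_I$ have sum $\lesssim b(Y)/\omega(2^l)$. Since $\sum_l\omega(2^l)^3<\infty$, \eqref{link} yields
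\begin{equation}\label{bes}
\sum_{I\text{ heavy}}a_I^3|I|^\theta\lesssim\sum_Yb(Y)^2|Y|,
\end{equation}
where only intervals $Y$ belonging to a linked pair occur. These meet $y([-2,3])$ and have $|Y|\le8M$, so $3Y\subset y([-20,20])$. We may thus set $g=0$ outside $y([-20,20])$.

\emph{Step 5: Bessel's inequality.} Expand $g=\sum_Zc_Zh_Z$ in the normalized Haar system. Then $\sum\|c_Z\|^2=\int_{-20}^{20}\|f\|^2d\nu$ and $\|g_Y-g_{\hat Y}\|=|\hat Y|^{-1/2}\|c_{\hat Y}\|$.

A term $c_Zh_Z$ contributes to $g_Y-g_{Y^+}$ only if $|Z|=2^j|Y|$ with $j\ge1$ and the common endpoint of $Y$ and $Y^+$ is the midpoint or an endpoint of $Z$. The contribution is at most $2|Z|^{-1/2}\|c_Z\|$. For fixed $j$, each $Y$ is related in this way to at most two $Z$, and each $Z$ to three $Y$. Therefore
\[
\Big(\sum_Yb(Y)^2|Y|\Big)^{1/2}\lesssim\sum_{j\ge1}2^{-j/2}\Big(\sum_Z\|c_Z\|^2\Big)^{1/2}.
\]
Together with \eqref{heavy} and \eqref{bes}, this proves \eqref{epack}.
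\end{proof}

\section{The proof of Theorem \ref{sub}}

By scaling we may take $T=1$. Let $w=u-v$ be the difference of two solutions with the same datum. By the Sobolev embedding,
\[
|Lw|\le V|w|,\qquad V=C(|u|^\alpha+|v|^\alpha)\in L^\infty(0,1;L^b),\qquad b=\frac{2n}{(n-2s)\alpha}>\frac n2.
\]
Put $\kappa=\frac n{2b}<1$, $r_0=\max\{2,b'\}$ and $\frac1{r_*}=\frac12-\frac1{2b}$. Then $r_0\le r_*<\infty$ and $\theta(r_*)=\frac\kappa2<\frac12$.

First, $w\in L^1L^{r_0}$. This is clear if $b\ge2$. If $b<2$, then $n\le3$ and $\alpha>1$, so $Lw\in L^1L^1$ by assumption. Lemma \ref{gain} applies with $\rho=1$, because $\theta(b')=\kappa-\frac n4<1-\frac n4\le\frac12$.

Next, suppose $w\in L^1L^r$ with $r_0\le r\le r_*$. Then $Lw\in L^1L^\rho$ with $\frac1\rho=\frac1r+\frac1b\in(\frac12,1]$, and $\theta(\rho)=\kappa-\theta(r)$. Lemma \ref{gain} gives $w\in L^1L^{\tilde r}$ for all $\tilde r\ge2$ with
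\[
\theta(\tilde r)<\min\{\tfrac12,\ \theta(r)+1-\kappa\}.
\]
After finitely many steps, $w\in L^1L^{r_*}$. Duhamel's formula and \eqref{disp} now give
\[
\|w(t)\|_{r_*}\le C\int_0^t(t-\tau)^{-\kappa}\|w(\tau)\|_{r_*}\,d\tau.
\]
Integrating over a short interval $[0,\delta]$, we find $w=0$ there. Since $\delta$ depends only on $C$ and $\kappa$, iteration finishes the proof.\qed

\section{The proof of Theorems \ref{cri} and \ref{GN}}

In this section $n\le2$, $p=1+\frac4{n-2s}\ge3$, $\rho=1$ and $\theta=\frac n4\le\frac12$. Define $q_0$ by $p/q_0=1-\theta$. Then $p<q_0\le2p$ and $2\theta(p)-2/q_0=s(1-\frac1p)$. By \eqref{str} and interpolation,
\begin{equation}\label{free}
\|S(t)\phi\|_{L^{q_0}(\R;L^p)}^p\lesssim\|\phi\|\,\|\phi\|_{\dot H^s}^{p-1}.
\end{equation}

\subsection{The proof of Theorem \ref{GN}}

Inequality \eqref{eGN} is scale invariant, so let $J=[0,1]$. Take $d\mu=\|Lu(t)\|_1dt$. We may assume $M>0$. Put $\eta=\|u\|_{L^\infty\dot H^s}$ and $B=M+\|u(1)\|$. By \eqref{top} and \eqref{free}, $\|U_0\|_{L^p_{t,x}}^p\lesssim\eta^{p-1}B$. It remains to bound $\sum_{k\ge1}U_k$.

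Let $\frac1{r_\pm}=\frac1p\mp\eps$ with $\eps>0$ small. Since $(L^{r_-},L^{r_+})_{1/2,p}=L^p$, the discrete $J$-method \cite[Chapters 3 and 5]{BL}, applied at each time, shows that for any fixed $\delta>0$
\begin{equation}\label{real}
\|g_j\|_{L^pL^{r_\pm}}\le2^{\pm\delta j}c_j\ \text{ for all }j\quad\Longrightarrow\quad\Big\|\sum_jg_j\Big\|_{L^p_{t,x}}^p\lesssim\sum_jc_j^p.
\end{equation}

\subsubsection{\textbf{The case of $s=0$}}
Let $c_k^p=\sum_{I\in\D_{k-1}}a_I^p|I|^\theta$. Since $a_I\le2\eta$ and $p\ge3$, Lemma \ref{pack} and \eqref{top} give $\sum c_k^p\lesssim\eta^{p-1}B$. By \eqref{Uk} with $\gamma=p$, $r=r_\pm$ and $\sigma=0$,
\[
\|U_k\|_{L^pL^{r_\pm}}\lesssim2^{\pm kn\eps/2}c_k.
\]
Now apply \eqref{real}.

\subsubsection{\textbf{The case of $s>0$}}
Let $a_{I,N}$ be the numbers $a_I$ associated with $P_Nu$. We apply Lemma \ref{pack} to every $P_Nu$ with the same measure $C\mu$, multiply by $N^{2s}$, and sum. For $I\in\D_0$ we have $a_{I,N}\lesssim B$ and $\sum_NN^{2s}a_{I,N}^2\lesssim\eta^2$. Hence
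\[
\sum_NN^{2s}\sum_{I\in\D}a_{I,N}^3|I|^\theta\lesssim\eta^2B.
\]
Put $c_N^p=N^{s(p-1)}\sum_Ia_{I,N}^p|I|^\theta$. Since $a_{I,N}\lesssim\eta N^{-s}$, we get $\sum c_N^p\lesssim\eta^{p-1}B$.

Use \eqref{Uk} with $\gamma=p$, $r=r_\pm$ and $\frac1q=\frac1{q_0}+\beta$, where $\beta\in\{\eps,-\eps\}$. Then $\sigma=s(1-\frac1p)\pm n\eps-2\beta$ is positive for small $\eps$. Choosing the better sign of $\beta$, we obtain
\[
\|P_NU_k\|_{L^pL^{r_\pm}}\lesssim N^{\pm n\eps}\min\{2^kN^{-2},2^{-k}N^2\}^\eps\,c_N.
\]
Sum over $k\ge1$, and apply \eqref{real} to the sum over $N$.\qed

\subsection{Better integrability of small solutions}

\begin{lem}\label{reg}
Let $p<\gamma<p+1$ and $K\ge1$. There are $\eta_0,C>0$ with the following property. If $w\in L^p((0,1)\times\R^n)$, $\|w\|_{L^\infty(0,1;H^s)}\le\eta\le\eta_0$ and
\[
\|Lw(t)\|_1\le K\big(\|w(t)\|_p^p+\eta\big)\quad\text{for almost every }t,
\]
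then $\|w\|_{L^\gamma(0,1;L^{p+1})}\le C\eta$.
\end{lem}

\begin{proof}
We use the notation of Section 2 for $w$, with $d\mu=\|Lw(t)\|_1dt$. Apply Theorem \ref{GN} to $w-S(t)f(t_0)$ on $[t_0,t_1]\subset[0,1]$. Since $\mu$ is finite, the term $C\eta^{p-1}\mu([t_0,t_1])$ can be absorbed. This gives
\[
\mu([t_0,t_1])\lesssim\eta^{p-1}(t_1-t_0)^\theta\|f(t_1)-f(t_0)\|+\int_{t_0}^{t_1}\|S(t)f(t_0)\|_p^p\,dt+\eta(t_1-t_0).
\]
The estimate extends to all real $t_0\le t_1$, because $f$ is constant on each side of $[0,1]$.

For $I\in\D_k$ with $I\subset[0,1]$, average over $t_0$ and $t_1$ in the left and right thirds of $3I$. Applying \eqref{free} to $f(t_0)-f_I$, we obtain
\begin{equation}\label{mI}
\mu(I)|I|^{-\theta}\lesssim\eta^{p-1}a_I+\|S(t)f_I\|_{L^{q_0}(3I;L^p)}^p+\eta|I|^{1-\theta}.
\end{equation}

Let $4\eps=(1-s)(1-\frac\gamma{p+1})>0$, and put
\[
A_k=\Big(\sum_{I\in\D_k}a_I^2\Big)^{1/2},\qquad X_k=\eta+\max_{j\le k}2^{-\eps j}A_j.
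\]
Write $f_I=\sum_{I'\supset I}\phi_{I'}$. The intervals $3I$, $I\in\D_k$, have bounded overlap, and $q_0\le2p$. So Minkowski's inequality and \eqref{free} give
\begin{align*}
\Big(\sum_{I\in\D_k}\|S(t)f_I\|_{L^{q_0}(3I;L^p)}^{2p}\Big)^{\frac1{2p}}
&\lesssim\sum_{j\le k}\Big(\eta^{2p-2}\sum_{I'\in\D_j}\|\phi_{I'}\|^2\Big)^{\frac1{2p}}\\
&\lesssim\big(\eta^{p-1}2^{\eps k}X_k\big)^{\frac1p},
\end{align*}
where $I,I'\subset[0,1]$. Take the $\ell^2$ norm of \eqref{mI}, using $\theta\le\frac12$ for the last term, and insert the result in \eqref{estep}:
\[
A_{k+m}\le C_0A_k+C_m'\big(\eta^{p-1}2^{\eps k}X_k+\eta\big).
\]
Choose $m$ with $C_02^{-\eps m}\le\frac14$, and then $\eta_0$ with $C_m'\eta_0^{p-1}\le\frac14$. Since $A_k\lesssim\eta$ for $k<m$, induction yields $A_k\lesssim2^{\eps k}\eta$ for all $k$.

Finally, use \eqref{Uk} with $r=p+1$ and $\frac1q=\frac{1-s}{p+1}+\frac s\gamma$. Then $\sigma=s(1-\frac2\gamma)$ and $1-\frac\gamma q=4\eps$. Since $\|\phi_I\|_{\dot H^\sigma}^\gamma\lesssim\eta^{\gamma-2}\|\phi_I\|^2$, we get $\|U_k\|_{L^\gamma L^{p+1}}^\gamma\lesssim2^{-2\eps k}\eta^\gamma$. Summation over $k$ completes the proof.
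\end{proof}

\subsection{The proof of Theorem \ref{cri}}

After lowering $s$, we may assume that either $\alpha=p-1$, or $s=0$ and $1\le\alpha<\frac4n$. We prove the following local statement, which implies the first assertion of the theorem by continuation.

\smallskip
$(*)$ \emph{Two solutions in $L^{\alpha+1}((0,T)\times\R^n)$ which have the same datum and are strongly continuous in $H^s$ at $t=0$ coincide near $t=0$.}
\smallskip

Let $u$ be such a solution. By Theorem \ref{GN} and \eqref{free}, $u\in L^p_{t,x}$. For $J=[t_0,t_0+\lambda^2]\subset[0,\tau]$, with $\tau\le1$, set
\[
u_J(t,x)=\lambda^{\frac n2-s}u(t_0+\lambda^2t,\lambda x),\qquad0\le t\le1.
\]
For $\phi_\lambda=\lambda^{\frac n2-s}\phi(\lambda\,\cdot)$, consider the quantity
\[
\|P_{>1}\phi_\lambda\|_{H^s}+\|P_{\le1}\phi_\lambda\|_p+\|P_{\le1}\phi_\lambda\|_{p+1}.
\]
Since $p>\frac{2n}{n-2s}$, it is bounded by $C\|\phi\|_{\dot H^s}$. By density it tends to zero with $\lambda$ for each $\phi\in H^s$. By continuity at $t=0$, the same quantity for $u_J(t)$ therefore tends to zero as $\tau\to0$, uniformly in $J$ and $t$.

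If $\alpha=p-1$, then $\|Lu_J\|_1=|c|\|u_J\|_p^p$. In the other case,
\[
\|Lu_J\|_1\le|c|\lambda^{2-n\alpha/2}\big(\|u_J\|^2+\|u_J\|_p^p\big).
\]
In both cases Lemma \ref{reg} applies to $w=P_{>1}u_J$, with a fixed $K$ and with $\eta\to0$ as $\tau\to0$. So for each $\gamma\in(p,p+1)$,
\begin{equation}\label{small}
\sup_{J\subset[0,\tau]}\|u_J\|_{L^\gamma(0,1;L^{p+1})}\to0\qquad\text{as }\tau\to0.
\end{equation}

\subsubsection{\textbf{The case of $\alpha=p-1$}}
Let $\beta=\frac1{p-1}-\frac n{2(p+1)}=\frac{1-s}{p+1}$. For functions $h$ supported in $[0,\tau]$, define
\[
[h]=\sup_J|J|^\beta(\avg_J|h|^\gamma)^{1/\gamma}.
\]
Since $\beta\gamma<1$, it is enough to take $J\subset[0,\tau]$. Given two solutions as in $(*)$, put $Z=\|u\|_{p+1}+\|v\|_{p+1}$ and $d=\|u-v\|_{p+1}$ on $[0,\tau]$. Then \eqref{small} says that $[d]\le[Z]\to0$ as $\tau\to0$. By \eqref{disp},
\[
d(t)\lesssim\int|t-t'|^{(p-1)\beta-1}g(t')\,dt',\qquad g=Z^{p-1}d.
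\]

We conclude by the argument of Hedberg \cite{He} and Adams \cite{Ad}. With $G=[Z]^{p-1}[d]$, H\"older's inequality gives $(\avg_Jg^{\gamma/p})^{p/\gamma}\le G|J|^{-p\beta}$. Let $\mathcal M$ be the maximal operator. Splitting the integral at $|t-t'|=R$, we get
\[
d(t)\lesssim\inf_{R>0}\big(R^{(p-1)\beta}\mathcal Mg(t)+R^{-\beta}G\big)\lesssim G^{1-\frac1p}\mathcal Mg(t)^{\frac1p}.
\]
On an interval $J$ we have $\mathcal Mg\le\mathcal M(1_{3J}g)+CG|J|^{-p\beta}$. As $\gamma/p>1$, the maximal theorem gives $[d]\lesssim G=[Z]^{p-1}[d]$. Hence $d=0$ for small $\tau$.

\subsubsection{\textbf{The case of $s=0$, $1\le\alpha<\frac4n$}}
Let $r=\alpha+2$, and let $(q,r)$ be admissible. Then $(\alpha+1)q'<q$. The pair $(p+1,p+1)$ is also admissible, so interpolation of \eqref{small} with $L^\infty L^2$ gives $u\in L^{q\gamma/(p+1)}(0,\tau;L^r)$. For $\gamma$ close to $p+1$ it follows that $F(u)\in L^{q'}L^{r'}$, and hence $u\in L^qL^r$. Uniqueness in this class is the usual consequence of the Strichartz estimates. This completes the proof of $(*)$.

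\subsubsection{\textbf{The case of weakly continuous solutions}}
Let $s=0$, $\alpha=\frac4n$ and $c<0$. By Dodson \cite{D1,D2}, every $L^2$ datum has a global solution in $C(\R;L^2)\cap L^{p+1}(\R\times\R^n)$. By the local theory \cite{CW}, the flow $\Phi(t)\varphi$ is jointly continuous and conserves mass. As in \cite{CHS}, we combine the global flow with a local uniqueness criterion.

Let $u$ be a solution in $L^\infty L^2\cap L^p_{t,x}$. Let $\Sigma\subset[0,T]$ be the closed set of times near which $u$ is not strongly continuous. By $(*)$, used in both directions of time, $u$ is a trajectory of $\Phi$ on each component of $[0,T]\setminus\Sigma$. By weak continuity the same holds on its closure.

Suppose $\Sigma\ne\emptyset$. By Baire's theorem, the restriction to $\Sigma$ of the lower semicontinuous function $\|u(t)\|$ has a point of continuity $t_*$. Then $u|_\Sigma$ is strongly continuous at $t_*$. For $t\notin\Sigma$ we have $u(t)=\Phi(t-t')u(t')$ with some $t'\in\Sigma$ between $t$ and $t_*$. So $u$ itself is strongly continuous at $t_*$. By $(*)$, $u(t)=\Phi(t-t_*)u(t_*)$ near $t_*$, which contradicts $t_*\in\Sigma$. Therefore $u(t)=\Phi(t)\varphi$ on $[0,T]$.\qed

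\section{The proof of Theorem \ref{non}}

Let $r=\alpha+2$, and let $(q,r)$ be admissible, so that $q\ge r$. On $[0,T]$ put
\[
X=C_tL^2\cap L^qL^r,\quad\mathcal N=L^1L^2+L^{q'}L^{r'},\quad\mathcal H=\bigcap_kC^k_tH^k,\quad\mathcal Pu=Lu+F(u).
\]
A \emph{test function} is an element of $C_c^\infty((0,T]\times\R^n)$. The \emph{smooth case} is $n=\alpha=2$ with zero datum. In that case we also use, for $k\ge2$ and $\Lambda\ge1$, the norms
\[
\|h\|_{k,\Lambda}=\sum_{|\ell|\le k}\Lambda^{1-|\ell|}\|\partial_x^\ell h\|_{L^\infty L^2}.
\]

\subsection{Stability}

The following lemma is standard. It concerns the problem
\begin{equation}\label{pert}
Lh+G(t,x,u+h)-G(t,x,u)=e,\qquad h(0)=h_0.
\end{equation}

\begin{lem}\label{stab}
{\rm(i)} Let $\|u\|_X\le A$, and let $G$ be continuous with
\[
|G(t,x,z)-G(t,x,z')|\le A(1+|z|^\alpha+|z'|^\alpha)|z-z'|.
\]
If $\|h_0\|+\|e\|_{\mathcal N}$ is small, then \eqref{pert} has a solution with $\|h\|_X\le C(\|h_0\|+\|e\|_{\mathcal N})$.

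{\rm(ii)} In the smooth case, let $G=F(z)+V(t,x)z+G_0(t,x)$, $h_0=0$ and $u,V,e\in\mathcal H$. Assume $|\partial_x^\ell u|+|\partial_x^\ell V|\le A\Lambda^{|\ell|}$ for $|\ell|\le k$. If $\|e\|_{k,\Lambda}$ is small, then \eqref{pert} has a solution $h\in\mathcal H$ with $\|h\|_{k,\Lambda}\le C\|e\|_{k,\Lambda}$.

For fixed $n,\alpha,c$, the required smallness and $C$ depend only on $A$, $T$ and $k$.
\end{lem}

\begin{proof}
For (i), divide $[0,T]$ into $O_{A,T}(1)$ short intervals on which $\|u\|_{L^qL^r}$ is small. Since $q\ge\alpha+2$, the Strichartz estimates give a contraction on each of them in turn.

For (ii), the change of variable $x'=\Lambda x$ turns $\|\cdot\|_{k,\Lambda}$ into the $L^\infty H^k$ norm, and makes $u$ and $V$ bounded in $W^{k,\infty}$. The group is still unitary on the algebra $H^k$, so Gronwall's inequality and a continuity argument apply. Higher regularity persists because $h$ is bounded.
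\end{proof}

\subsection{Resonant waves}

Fix $R\in\R$, and let
\[
Q=\{x_1<R,\ x_2<R\},\qquad Q^+=\{x_1>R,\ x_2>R\}.
\]
Let $b_1,b_2$ be smooth compactly supported functions of $t\in(0,T]$ and of the space variables other than $x_1$, supported in $x_2>R$. Let $b_3$ be of the same kind, with $x_1$ and $x_2$ exchanged. We write $\langle\cdot\rangle$ for the mean over $\vartheta\in(\R/2\pi\mathbb Z)^3$, and put
\[
W_0=b_1e^{i\vartheta_1}+b_2e^{i(\vartheta_1+\vartheta_2)}+b_3e^{i\vartheta_2},\qquad e=\Gamma(b_1,b_2,b_3):=\langle F(W_0)\rangle.
\]
We call such a function $e$ \emph{elementary}. By gauge invariance, $\Gamma=0$ if $b_3=0$ or $b_1=b_2=0$. So $e$ has compact support in $(0,T]\times Q^+$.

\begin{lem}\label{dense}
Every test function supported in $(0,T]\times Q^+$ is a limit in $L^2_{t,x}$ of finite sums of elementary functions. In the smooth case it is such a limit in $\mathcal H$.
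\end{lem}

\begin{proof}
In the smooth case $\Gamma=2cb_1\overline{b_2}b_3$, and the claim is the density of sums of tensor products.

In general, finite sums of elementary functions form a complex vector space, since $\Gamma(zb_1,zb_2,zb_3)=|z|^\alpha z\,\Gamma(b_1,b_2,b_3)$. As $z\to0$,
\[
\Gamma(1,1,z)=c\big(1+\tfrac\alpha2\big)\big\langle|1+e^{i\vartheta_2}|^\alpha\cos\vartheta_2\big\rangle z+o(|z|),
\]
and the mean here is positive. Fix $z$ with $\Gamma(1,1,z)\ne0$. Let $b_1=b_2$ and $b_3/z$ converge boundedly to indicator functions of boxes. In the limit we obtain a nonzero multiple of the indicator function of any box in $(0,T]\times Q^+$.
\end{proof}

Let $B$ be a ball, and let $0\le\zeta\in C_c^\infty(\R^n)$ equal $1$ on $B$. For a trigonometric polynomial $\chi$, put $W=\zeta(x)\chi(\vartheta_3)W_0$. For large $\lambda$ we evaluate functions of $\vartheta$ at
\[
\vartheta^\lambda=(\lambda^2x_1-\lambda^4t,\ \lambda x_2-\lambda^2t,\ x_2-2\lambda t).
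\]
Let $\mathcal A$ be the set of trigonometric polynomials in $\vartheta$ whose constant coefficient lies in $\mathcal H$ and whose other coefficients are test functions vanishing for $x\in Q$. It is an algebra, it is stable under conjugation, and it contains $W$.

\begin{lem}\label{wkb}
Let $\psi\in\mathcal H$, $m\ge1$, and let $G$ be a polynomial in $z,\bar z$ with $G(0)=0$. There are $Z_1,\dots,Z_{m+3}\in\mathcal A$, vanishing at $t=0$, such that
\[
u_\lambda=\Big(\psi+W+\sum_j\lambda^{-j}Z_j\Big)\Big|_{\vartheta=\vartheta^\lambda}
\]
satisfies
\[
Lu_\lambda+G(u_\lambda)=L\psi+\langle G(\psi+W)\rangle+\tilde e_\lambda+\mathcal R_\lambda.
\]
Here $\tilde e_\lambda$ is a test function vanishing for $x\in B$, and $\|\partial_x^\ell\mathcal R_\lambda\|_{L^\infty L^2}=O(\lambda^{2|\ell|-m})$ for every $\ell$.
\end{lem}

\begin{proof}
On the coefficient of the mode $\mathbf k=(k_1,k_2,k_3)$, the operator $L$ acts as
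\begin{multline*}
L_\lambda=\lambda^4(k_1-k_1^2)+\lambda^2(k_2-k_2^2+2ik_1\partial_1)\\
+2\lambda(k_3-k_2k_3+ik_2\partial_2)+L-k_3^2+2ik_3\partial_2.
\end{multline*}
For $\mathbf k\ne0$ its leading term is $\lambda^{d(\mathbf k)}D_{\mathbf k}$, where
\[
\begin{array}{l|c|l}
\mathbf k&d(\mathbf k)&D_{\mathbf k}\\\hline
k_1\ne0,1&4&k_1-k_1^2\\
k_1=1&2&2i\partial_1+k_2-k_2^2\\
k_1=0,\ k_2\ne0,1&2&k_2-k_2^2\\
k_1=0,\ k_2=1&1&2i\partial_2\\
k_1=k_2=0&1&2k_3
\end{array}
\]
Let $g$ be a test function vanishing on $Q$. We can solve $D_{\mathbf k}h=g$ by division, or by integration from $-\infty$ in $x_1$ or $x_2$. The solution vanishes on $Q$. Thus $\zeta h$ is a test function which vanishes on $Q$ and solves the equation on $B$.

For a partial sum $Z=\psi+W+\sum_{i<j}\lambda^{-i}Z_i$, the error
\[
\mathcal E=L_\lambda Z+G(Z)-L\psi-\langle G(\psi+W)\rangle
\]
is a Laurent polynomial in $\lambda$ with coefficients in $\mathcal A$. We arrange by induction on $j$ that its constant mode has degree at most $-j$, and that on $B$ each mode $\mathbf k\ne0$ has degree at most $d(\mathbf k)-j$.

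This holds for $j=1$, because $d(\mathbf k)\ge1$ and $D_{\mathbf k}$ annihilates the corresponding coefficient of $W$ on $B$. Suppose it holds for $j$. Adding $\lambda^{-j}Z_j$ changes $G(Z)$ by $\lambda^{-j}G'(\psi+W)Z_j$ plus terms of lower degree, where $G'$ is the real differential. This does not affect the degree $d(\mathbf k)-j$. So we choose the nonconstant coefficients of $Z_j$ to cancel the terms of that degree on $B$, by inverting $D_{\mathbf k}$.

The term of degree $-j$ in the constant mode then vanishes if $h=\langle Z_j\rangle$ solves an equation
\[
Lh+V_1h+V_2\bar h=g,\qquad h(0)=0.
\]
Here $g\in\mathcal H$, and $V_1,V_2$ are bounded together with all their derivatives. This linear problem has a solution in $\mathcal H$, which completes the induction.

At $j=m+4$, let $\tilde e_\lambda$ consist of the terms of $\mathcal E$ of degree greater than $-m$, and $\mathcal R_\lambda$ of the others.
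\end{proof}

\begin{lem}\label{move}
Let $u\in X$ with $\mathcal Pu\in\mathcal N$. Let $e$ be elementary, $B$ a ball, and $\eps>0$. There are $\tilde u\in X$ and a test function $\tilde e$ vanishing on $B$ such that $\tilde u(0)=u(0)$ and
\[
\mathcal P\tilde u=\mathcal Pu+e+\tilde e,\qquad\|\tilde u-u\|_{L^\infty L^2}+\|\tilde u-u\|_{L^qL^r(Q)}<\eps.
\]
In the smooth case, if $u\in\mathcal H$ and $k\ge2$, we can also have $\tilde u\in\mathcal H$ and $\|\tilde u-u\|_{L^\infty H^k(Q)}<\eps$.
\end{lem}

\begin{proof}
Enlarge $B$ so that it contains the spatial support of $e$. Let $\chi\ge0$ be the Fej\'er kernel of order $N$, normalized by $\langle\chi^{\alpha+1}\rangle=1$. Then $\langle F(W)\rangle=e$, and
\[
\langle\chi^\beta\rangle\sim N^{\frac\beta{\alpha+1}-1}\to0\qquad\text{for }\beta=1,\alpha,2.
\]
This is where $\alpha>1$ is needed. Integrating in $x_2$, we see that, uniformly in $\lambda$,
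\begin{equation}\label{W2}
\|W|_{\vartheta=\vartheta^\lambda}\|_{L^\infty L^2}^2\le C\langle\chi^2\rangle\to0\qquad\text{as }N\to\infty.
\end{equation}

The function $F_\chi(t,x,z)=\langle F(z+W)\rangle$ satisfies the assumption of Lemma \ref{stab}(i) uniformly in $N$. Moreover,
\[
|F_\chi(z)-F(z)-e|\lesssim\langle|W|^\alpha\rangle|z|+\langle|W|\rangle|z|^\alpha\le o(1)\big(|z|+|z|^{\alpha+1}\big).
\]
Lemma \ref{stab}(i) therefore gives $\psi\in X$ with
\[
L\psi+F_\chi(\psi)=\mathcal Pu+e,\qquad\psi(0)=u(0),\qquad\|\psi-u\|_X\to0.
\]
In the smooth case $F_\chi(z)=F(z)+2c\langle|W|^2\rangle z+e$, and $\langle|W|^2\rangle\to0$ in $\mathcal H$. Part (ii) with $\Lambda=1$ then gives $\psi\in\mathcal H$ and $\|\psi-u\|_{L^\infty H^k}\to0$. We now fix $N$ large.

In the smooth case, apply Lemma \ref{wkb} with $G=F$ and $m=2k+1$. Then $\|\mathcal R_\lambda\|_{k,\lambda^2}=O(\lambda^{2-m})$. Lemma \ref{stab}(ii) with $\Lambda=\lambda^2$ removes $\mathcal R_\lambda$ by a correction which is $O(\lambda^{-1})$ in $L^\infty H^k$. On $Q$ we have $u_\lambda=\psi+\sum\lambda^{-j}\langle Z_j\rangle$. Together with \eqref{W2}, this proves the claim for large $\lambda$.

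In the general case, let $\delta>0$. By approximating $\psi(0)$ and $L\psi$, choose $\psi_\delta\in\mathcal H$ with $\|\psi_\delta-\psi\|_X+\|L\psi_\delta-L\psi\|_{\mathcal N}<\delta$. Choose a polynomial $G$ such that
\[
|G(z)-F(z)|\le\delta|z|\qquad\text{for }|z|\le\sup|\psi_\delta|+\sup|W|+1.
\]
Apply Lemma \ref{wkb} to $\psi_\delta$ and $G$ with $m=1$. For $\lambda$ large depending on $\delta$,
\[
\|u_\lambda\|_X\le C,\qquad\|\mathcal Pu_\lambda-\mathcal Pu-e-\tilde e_\lambda\|_{\mathcal N}+\|u_\lambda(0)-u(0)\|\le C\delta,
\]
with $C$ independent of $\delta$. Lemma \ref{stab}(i) removes both errors by a correction which is $O(\delta)$ in $X$. Since $W=0$ on $Q$, the claim follows from \eqref{W2} when $\delta$ is small.
\end{proof}

\subsection{The iteration}

The function $v$ is a limit in $C_tL^2$ of functions $u_0=S(t)v(0)+h$, with $h$ a test function. Test functions are dense in $\mathcal N$. By Lemma \ref{stab}(i), after a small perturbation we may assume that
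\[
u_0\in X,\qquad u_0(0)=v(0),\qquad\|u_0-v\|_{L^\infty L^2}<\eps/2,
\]
and that $\mathcal Pu_0$ is a test function. In the smooth case no perturbation is needed.

Suppose that $\mathcal Pu_j$ is a test function vanishing for $|x|<2j$. If $j=0$, choose $R$ so negative that $Q^+$ contains its spatial support. If $j\ge1$, take $R=j$. Then the rotated copies of $Q^+$ cover $\{|x|\ge2j\}$, and every rotated copy of $Q$ contains $B_j=\{|x|<j\}$.

By a partition of unity and Lemma \ref{dense}, $-\mathcal Pu_j$ is a finite sum of rotated elementary functions plus an arbitrarily small remainder. First remove the remainder by Lemma \ref{stab}. Then apply Lemma \ref{move} to each elementary function in turn, with $B=B_{2j+2}$. We obtain $u_{j+1}\in X$, with the same datum, such that $\mathcal Pu_{j+1}$ is a test function vanishing for $|x|<2j+2$ and
\[
\|u_{j+1}-u_j\|_{L^\infty L^2}+\|u_{j+1}-u_j\|_{L^qL^r(B_j)}<2^{-j-2}\eps.
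\]
In the smooth case we also have $u_{j+1}\in\mathcal H$ and $\|u_{j+1}-u_j\|_{L^\infty H^{j+2}(B_j)}<2^{-j}$.

Thus $u_j$ converges to some $u$ in $C([0,T];L^2)$ and in $L^qL^r(B)$ for every ball $B$. Since $q,r>\alpha+1$, we have $F(u_j)\to F(u)$ in $L^1((0,T)\times B)$. Also $\mathcal Pu_j=0$ on $B$ for large $j$. So $u$ is a solution, $u(0)=v(0)$ and $\|u-v\|_{L^\infty L^2}<\eps$. In the smooth case $u\in C([0,T];H^k(B))$ for all $k$ and $B$, and the equation gives smoothness in time.\qed

\end{document}
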